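\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\A{\mathcal A}
\def\B{\mathcal B}
\def\R{\mathcal R}
\def\Sc{\mathcal S}
\def\C{\mathbb C}
\def\la{\langle}
\def\ra{\rangle}
\def\lam{\lambda}
\def\ot{\otimes}
\def\rank{\operatorname{rank}}

\begin{document}
\title[Triple maps without bijectivity]{On Jordan triple maps of standard operator algebras without bijectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 47B49. Secondary: 16N60, 16W10}

\begin{abstract}
We study maps satisfying $\phi(ABA)=\phi(A)\phi(B)\phi(A)$. Such a map from a standard operator algebra on a space of dimension at least two onto an arbitrary ring is additive and injective, unless it annihilates the finite rank operators or is a function of the determinant. The proof also gives a Martindale type theorem for surjections onto prime rings of any characteristic. In infinite dimensions we treat arbitrary maps into semigroups as well, and reduce them on the finite rank operators to semigroup homomorphisms.
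\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Martindale \cite{Martindale}, a semigroup isomorphism between two rings is additive as soon as its domain is prime and has a nontrivial idempotent. \v Semrl \cite{Semrl} deduced from this the form of the semigroup isomorphisms of standard operator algebras. We are concerned with the weaker identity
\begin{equation}\label{E:triple}
\phi(aba)=\phi(a)\phi(b)\phi(a).
\end{equation}
A map from a ring into a semigroup which satisfies \eqref{E:triple} for all $a,b$ will be called a \emph{triple map}. (The name Jordan semi-triple map is also in use.)

Moln\'ar \cite{Molnar} proved that bijective triple maps between standard operator algebras on spaces of dimension at least $3$ are additive, and he determined their form. He asked for an extension to general rings in the spirit of Martindale's theorem. Lu \cite{Lu} included dimension $2$ and allowed any algebra over $\mathbb Q$ as the target. Li and Jing \cite{LiJing} showed that a bijective triple map from a $2$-torsion free prime ring with a nontrivial idempotent onto any ring is additive.

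Bijectivity has been relaxed for maps between matrices of the same size. Le\v snjak and Sze \cite{LesnjakSze} described the injective triple maps of a full matrix algebra into itself, and Kuzma \cite{Kuzma} the nondegenerate ones; the multiplicative prototype is due to Jodeit and Lam \cite{JodeitLam}. Recently Gogi\'c and Toma\v sevi\'c \cite{GT} treated injective triple maps on structural matrix rings over division rings. For the product $\frac12(AB+BA)$ on full matrix algebras there is an additivity theorem needing neither injectivity nor surjectivity \cite{GKT}. The triple map $A\mapsto A\ot A^t$ shows that this has no literal counterpart for \eqref{E:triple}.

Our first purpose is to remove injectivity from the theorems of Moln\'ar and of Li and Jing. Every standard operator algebra and every target ring is admitted in Theorem~\ref{T:standard}. For the algebra of all operators on a separable Hilbert space, Theorem~\ref{T:hilbert} shows that Moln\'ar's conclusion follows from surjectivity alone. Theorem~\ref{T:ring} is the version for general rings. It requires no unit, no restriction on the characteristic and not even an idempotent, and as far as we know it is new also for multiplicative maps. Our second purpose is to find what remains true when surjectivity is dropped too. Theorem~\ref{T:factor} gives a nonadditive analogue of the theorem of Jacobson and Rickart \cite{JR}, by which a Jordan homomorphism of a matrix ring is the sum of a homomorphism and an antihomomorphism. Here the sum is replaced by a product.

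\section{The Results}

We first fix the notation. Rings are associative and need not have a unit. Banach spaces are complex. We write $B(X)$ for the bounded operators on $X$ and $F(X)$ for those of finite rank. A \emph{standard operator algebra} on $X$ is an algebra lying between the two. The dual of $X$ is $X'$, the Banach space adjoint of $A$ is $A'$, and $x\ot f$ is the operator $z\mapsto f(z)x$. On a Hilbert space, $x\ot y$ is $z\mapsto\la z,y\ra x$ and projections are self-adjoint. Matrix units are denoted by $E_{ij}$.

A map between standard operator algebras on $X$ and $Y$ is \emph{canonical} if it has one of the forms found in \cite{Molnar}, that is,
\[
A\mapsto cTAT^{-1}\qquad\text{or}\qquad A\mapsto cTA'T^{-1}.
\]
Here $c\in\{-1,1\}$ and $T$ is a bijection of $X$, respectively $X'$, onto $Y$. It is bounded and linear or conjugate-linear if $\dim X=\infty$, and semilinear with respect to a ring automorphism of $\C$ otherwise.

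\begin{theorem}\label{T:standard}
Let $\A$ be a standard operator algebra on $X$, $\dim X\ge2$, and let $\phi$ be a triple map of $\A$ onto a nonzero ring $\Sc$. Then exactly one of the following holds:
\begin{itemize}
\item[(i)] $\phi$ is additive and bijective;
\item[(ii)] $\dim X=\infty$ and $\phi$ vanishes on $F(X)$;
\item[(iii)] $\dim X<\infty$, $\Sc$ is a field, and $\phi(A)=c\,h(\det A)$ for all $A$, where $c\in\{-1,1\}$ and $h:\C\to\Sc$ is multiplicative.
\end{itemize}
If $\Sc$ is a standard operator algebra and {\rm(i)} holds, then $\phi$ is canonical.
\end{theorem}

Thus every triple map of $F(X)$, $\dim X\geq 2$, onto a standard operator algebra on a space of dimension at least $2$ is canonical. For general $\A$ case (ii) cannot be omitted, as we show at the end of the paper. In the following situation it can.

\begin{theorem}\label{T:hilbert}
Let $H$ be a separable infinite dimensional Hilbert space and let $\B$ be a standard operator algebra on a Banach space of dimension at least $2$. Every triple map of $B(H)$ onto $\B$ is canonical.
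\end{theorem}

\begin{theorem}\label{T:ring}
Let $\phi$ be a triple map of a ring $\R$ onto a prime ring $\Sc$. Suppose that there are an idempotent $e\in\R$ and an element $z\in\R$ with $ez=ze=0$ such that $\phi(e)\neq0$ and $\phi(z)\ne0$. Then $\phi$ is additive.

More generally, $\phi$ is additive whenever there are $e,b,c,d\in\R$, with $e$ not necessarily idempotent, such that $\phi(b)^2\neq0$, $\phi(cd)\neq0$ and
\begin{equation}\label{E:ebcd}
eb=be=b,\qquad ce=ed=0.
\end{equation}
\end{theorem}

\begin{corollary}
Let $\R$ be a prime ring containing elements which satisfy \eqref{E:ebcd}, $b^2\neq0$ and $cd\neq0$. Then every bijective triple map of $\R$ onto a ring is additive. This applies to every prime ring with a nontrivial idempotent, whatever its characteristic.
\end{corollary}

For the last theorem let $\Gamma=B(X)\times B(X)\times\{-1,1\}$, with the product
\[
(A_1,B_1,\sigma_1)(A_2,B_2,\sigma_2)=(A_1A_2,B_2B_1,\sigma_1\sigma_2).
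\]
Let $\Gamma_0$ be its ideal $F(X)\times F(X)\times\{-1,1\}$, and put $\widehat T=(T,T,-1)$. Clearly $T\mapsto\widehat T$ is a triple map, so every homomorphism of $\Gamma_0$ yields a triple map on $F(X)$. We prove that there are no others.

\begin{theorem}\label{T:factor}
Let $\A$ be a standard operator algebra on an infinite dimensional space $X$, and let $\phi$ be any triple map of $\A$ into a semigroup $\Sigma$. There is a unique homomorphism $\Phi:\Gamma_0\to\Sigma$ with $\phi(F)=\Phi(\widehat F)$ for all $F\in F(X)$. It satisfies
\begin{equation}\label{E:module}
\phi(T)\Phi(\gamma)=\Phi(\widehat T\gamma),\quad
\Phi(\gamma)\phi(T)=\Phi(\gamma\widehat T)
\qquad(T\in\A,\ \gamma\in\Gamma_0).
\end{equation}
Suppose that $\Sigma=B(Y)$, and let $Y_0$ be the linear span of the ranges of the operators $\phi(F)$, $F\in F(X)$. Then $Y_0$ is invariant under $\phi(\A)$ and
\[
\phi(T)|_{Y_0}=c\,\pi(T)\rho(T)\qquad(T\in\A).
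\]
Here $\pi$ is a multiplicative and $\rho$ an antimultiplicative map of $B(X)$ into the linear transformations of $Y_0$, their ranges commute, and $c$ is a linear involution commuting with both ranges.
\end{theorem}

We prepare the proofs with three observations. First, if the range of a ring valued triple map contains $0=\phi(x)$, then $\phi(0)=\phi(x0x)=0$.

Second, we recall the usual normalization (cf.\ \cite{LesnjakSze}). If the domain has a unit and $c=\phi(1)$, then $c^3=c$ and $c\phi(x)c=\phi(x)$. Hence $c^2$ acts as a unit on the range of $\phi$, the element $c$ commutes with that range, and $c\phi$ is a triple map sending $1$ to $c^2$. A unital triple map preserves powers, and it preserves invertibility because $aa^{-2}a=1$.

Third, call a pair $(a,b)$ in a ring $\R$ \emph{admissible} if
\[
a=x_1x_2\cdots x_k,\qquad b=x_k\cdots x_2x_1
\]
for some nonempty word $x_1,\dots,x_k$ in $\R$. For such a pair,
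\begin{equation}\label{E:word}
\phi(ayb)=\phi(x_1)\cdots\phi(x_k)\,\phi(y)\,\phi(x_k)\cdots\phi(x_1)\qquad(y\in\R).
\end{equation}
If $(a,b)$ and $(a',b')$ are admissible, so are $(b,a)$ and $(aa',b'b)$. For invertible $a,b$ the word $a,b,(ba)^{-1}$ gives the pair $(aba^{-1}b^{-1},1)$.

The first lemma is well known. We give the proof to show that the characteristic plays no role.

\begin{lemma}\label{L:prime}
If $a,b,c$ belong to a prime ring $\Sc$ and $asbsc=0$ for all $s\in\Sc$, then one of $a,b,c$ is zero.
\end{lemma}

\begin{proof}
Linearization gives $asbtc+atbsc=0$. With $t=xas$ we obtain $(asb)x(asc)=0$ for all $x$. So each $s$ satisfies $asb=0$ or $asc=0$. A group is not the union of two proper subgroups, hence $a\Sc b=0$ or $a\Sc c=0$.
\end{proof}

In the next two lemmas $e,u,v$ are elements of a ring $\R$ such that
\begin{equation}\label{E:euv}
eu=u,\qquad ue=0,\qquad ve=v,\qquad ev=0.
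\end{equation}
We put $r=uv$ and $n=vu$, and we let $L$ be the left ideal $\R e^2+\R n^2$. The following consequences of \eqref{E:euv} are used without further mention:
\begin{gather*}
u^2=v^2=en=ne=rn=nr=rv=vn=0,\\
er=re=r,\qquad un=ru,\qquad nv=vr,\qquad unv=r^2.
\end{gather*}

\begin{lemma}\label{L:pairs}
For $a\in L$ and $b\in\R$, the pairs
\[
(r^2a,\ r^2+nbr^2)\qquad\text{and}\qquad(r^5a,\ vr^4)
\]
are admissible.
\end{lemma}

\begin{proof}
Write $a=a_1e^2+a_2n^2$ and put $\delta=v+nbe-va_1e$. Since $e\delta=0$ and $\delta\in\R e$, we have $\delta^2=\delta n=\delta v=0$. Let
\[
x_1=r^2+u+\delta r^2,\qquad x_2=e+n-n\delta,\qquad x_3=e+nbe^2+va_2n^2.
\]
Then
\begin{align*}
ex_1&=r^2+u,& x_1e&=r^2+\delta r^2,\\
ex_1x_2&=r^2+un-un\delta,& x_2x_1e&=r^2.
\end{align*}
Therefore $x_3x_2x_1e=r^2+nbr^2$ and
\[
ex_1x_2x_3=r^2+un(nbe^2+va_2n^2-\delta e)=r^2a.
\]

For the second pair put $t=ea_1e^2$, $\alpha=r^5(a_2n+tu)$ and
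\[
x_1=r^5+\alpha+vr^3,\qquad x_2=t-tun+n.
\]
Now $ex_1=r^5+\alpha$ and $x_1e=r^5+vr^3$. As $\alpha t=tv=0$, we get
\[
ex_1x_2=r^5t-r^5tun+\alpha n=r^5a,\qquad
x_2x_1e=tr^5-tunvr^3+nvr^3=vr^4.\qedhere
\]
\end{proof}

The next lemma is the main step. As in Martindale's proof, we choose a preimage $y$ of a sum. Without injectivity $y$ cannot be identified. Instead we evaluate $\phi$ in two ways on an expression in which $y$ occurs twice.

\begin{lemma}\label{L:key}
Let $\phi$ be a triple map of $\R$ into a ring, with $\phi(0)=0$. If $\phi(e+n)+\phi(v)$ lies in the range of $\phi$, then $x\mapsto\phi(r^{16}xr^{16})$ is additive on $\R$.
\end{lemma}

\begin{proof}
Choose $y$ with $\phi(y)=\phi(e+n)+\phi(v)$. By \eqref{E:word},
\begin{equation}\label{E:split}
\phi(ayb)=\phi(a(e+n)b)+\phi(avb)\qquad\text{for admissible }(a,b).
\end{equation}
Take $p\in r^5\R e^2$ and $q_0\in r^5\R n^2$, and set
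\[
q=q_0yn^2,\qquad a=p+q,\qquad t=a(y+yn^2y)r^2.
\]
Note that $pn=pv=qr=0$. The elements $a$, $a+ayn^2$ and $q_0+a$ lie in $r^5L\subset r^2L$, so Lemma~\ref{L:pairs} justifies the next three uses of \eqref{E:split}.

From $t=ay(r^2+n^2yr^2)$ we obtain
\[
\phi(t)=\phi(pr^2+q_0yn^5yr^2)+\phi(qvr^2).
\]
From $t=(a+ayn^2)yr^2$ and $av=q_0yn^2v$ we obtain
\[
\phi(t)=\phi(pr^2)+\phi((a+ayn^2)vr^2)=\phi(pr^2)+\phi((q_0+a)yvr^4).
\]
Finally, since $v^2=0$,
\[
\phi((q_0+a)yvr^4)=\phi((q_0+q)nvr^4).
\]
Together these give
\[
\phi(pr^2+q_0yn^5yr^2)-\phi(pr^2)=\phi((q_0+q)nvr^4)-\phi(qvr^2).
\]
The right hand side does not depend on $p$. Comparison with $p=0$ shows that
\[
\phi(pr^2+q_0yn^5yr^2)=\phi(pr^2)+\phi(q_0yn^5yr^2).
\]
Let $w=n^2yn^5yr^2$. For $x,x'\in\R$ take $p=r^5xn^2yn^5ye^2$ and $q_0=r^5x'n^2$. The last equation then says that $x\mapsto\phi(r^5xw)$ is additive.

It remains to eliminate $y$. Put $k=r^5uw=(r^7uyn^5)yr^2$. The pair $(r^7uyn^5,r^2)$ is admissible by Lemma~\ref{L:pairs}, and $(r^7u,vr^7)$ is given by the word $e,\ r^7u+vr^7$. Two more applications of \eqref{E:split} yield
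\[
\phi(k)=\phi(r^7uyvr^7)=\phi(r^7unvr^7)=\phi(r^{16}).
\]
Hence $\phi(r^{16}xr^{16})=\phi(kxk)=\phi(r^5(uwxr^5u)w)$, which is additive in $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ring}]
The first assertion is a special case of the second. Indeed, $\phi(e)^3=\phi(e)\neq0$, and by primeness $\phi(zxz)\neq0$ for some $x$. So we may take $b=e$, $c=z$, $d=xz-exz$.

Assume \eqref{E:ebcd} and put $\mu=\phi(b)$. Let $\mathcal P$ be the set of all products $uv$ with $u,v$ as in \eqref{E:euv}. If $r\in\mathcal P$ and $x\in\R$, then $rxr$ and $bxrxb$ belong to $\mathcal P$. So does $r_0=(bxc)(dxb)$, and by Lemma~\ref{L:prime} we can choose $x$ in such a way that
\[
\nu=\phi(r_0)=\mu\phi(x)\phi(cd)\phi(x)\mu\neq0.
\]

We claim that $\phi(r^{16})\ne0$ for some $r\in\mathcal P$. Suppose not. Then $\phi(r)^{33}=\phi(r^{16}rr^{16})=0$ for every $r\in\mathcal P$. Replacing $r$ by $rxr$, we see that $(\phi(r)^2s)^{34}=0$ for all $s\in\Sc$. By Levitzki's theorem \cite[Lemma 1.1]{Herstein}, a semiprime ring has no nonzero nil right ideal of bounded index. Thus $\phi(r)^2=0$ for every $r\in\mathcal P$. Applied to the elements $bxr_0x'r_0xb$, this gives
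\[
(\mu s\nu)\,t\,(\nu s\mu^2s\nu)\,t\,(\nu s\mu)=0\qquad(s,t\in\Sc).
\]
For each $s$ one of the three bracketed factors vanishes by Lemma~\ref{L:prime}, and in every case $\nu s\mu^2s\nu=0$. The same lemma now gives $\nu=0$ or $\mu^2=0$, a contradiction.

So let $\kappa=\phi(r^{16})\neq0$ with $r\in\mathcal P$. For $a,a'\in\R$ put $\Delta=\phi(a+a')-\phi(a)-\phi(a')$. Lemma~\ref{L:key}, applied to the sum $xax+xa'x$, gives $\kappa\phi(x)\Delta\phi(x)\kappa=0$ for all $x\in\R$. By Lemma~\ref{L:prime}, $\Delta=0$.
\end{proof}

\begin{proof}[Proof of the corollary]
Let $\phi:\R\to\Sc$ be a bijective triple map. If $\phi(a)\Sc\phi(a')=0$, then $axa'xa=0$ for all $x$, so $a=0$ or $a'=0$. Hence $\Sc$ is prime. We have $\phi(cd)\neq0$, and $\phi(b)^2=0$ would imply $b^2\R b^2=0$. So Theorem~\ref{T:ring} applies. If $e$ is a nontrivial idempotent, then $\R(1-e)\R\neq0$ by primeness, and we can take $b=e$ and suitable $c\in\R(1-e)$, $d\in(1-e)\R$.
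\end{proof}

The degenerate cases of Theorems \ref{T:standard} and \ref{T:hilbert} can be handled together.

\begin{lemma}\label{L:degenerate}
Let $H$ be a separable Hilbert space, $\dim H\geq2$, and let $\phi$ be a triple map of $B(H)$ onto a ring $\Sc$. If $\dim H<\infty$, assume that $\phi$ vanishes at the rank-$1$ projections. If $\dim H=\infty$, assume that it vanishes at the projections of infinite corank. Then $\Sc$ is unital and has no idempotents except $0$ and $1$. If $\dim H<\infty$, then $\phi$ vanishes at all singular operators.
\end{lemma}

\begin{proof}
By the normalization above, $\Sc$ is unital and we may assume $\phi(I)=1$. If $G_1,G_2$ lie in the commutator subgroup of the group of invertible operators, then $(G_1,G_2)$ is admissible, so
\begin{equation}\label{E:equiv}
\phi(A)=0\ \Longrightarrow\ \phi(G_1AG_2)=0.
\end{equation}
This subgroup is the special linear group if $\dim H<\infty$, and it is the whole group otherwise \cite{BrownPearcy}. Hence, if $\phi$ vanishes at one projection of finite corank $k$, then it vanishes at all of them. It then vanishes at their subprojections too, that is, at all projections of corank at least $k$. We also note that for a projection $Q$,
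\begin{equation}\label{E:square}
\phi(Q)=0\text{ and }(AQ=A\text{ or }QA=A)\ \Longrightarrow\ \phi(A)^2=\phi(AQA)=0.
\end{equation}

\emph{Step 1. If $A$ is not a Fredholm operator, then $\phi(A)^2=0$.}
Here $\dim H=\infty$. If $A$ has closed range, then \eqref{E:square} applies. So let the range be nonclosed.

Write $H=H_0\oplus H_1$ with both summands infinite dimensional. On $H_1$ choose an injective positive operator $D_0$ and a projection $Q$ whose kernel is infinite dimensional and meets the range of $D_0$ only in $0$. (Take infinitely many copies of $\operatorname{diag}(1/k)$ on $\ell^2$ and of the projection with kernel spanned by $(1/k)_k$.) Then $D=D_0QD_0$ is positive and injective, and $\phi$ vanishes at
\[
Z_0=I\oplus D=(I\oplus D_0)(I\oplus Q)(I\oplus D_0).
\]
The range of $D$ is dense, so it contains an orthonormal basis $\eta_k=D\zeta_k$ of $H_1$.

The operator $A^*$ is not bounded below on any closed subspace of finite codimension. Hence there is an orthonormal sequence $(\xi_k)$, with infinite dimensional orthogonal complement, such that $\sum_k\|\zeta_k\|\,\|A^*\xi_k\|<\infty$. Take a unitary $G_1$ with $G_1\eta_k=\xi_k$, and let $P_0$ be the projection onto $H_0$. Then
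\[
G_1^*A=Z_0\Big(P_0G_1^*A+\sum_k\zeta_k\ot A^*\xi_k\Big),
\]
so $A\in G_1Z_0B(H)$. The same argument for $A^*$ gives $A\in B(H)Z_0G_2$ with a unitary $G_2$. Thus $A^2\in ZB(H)Z$ for $Z=G_1Z_0G_2$, and $\phi(Z)=0$ by \eqref{E:equiv}. This proves Step 1.

\emph{Step 2. If $\dim H\geq3$ and $\phi$ vanishes at the projections of corank $2$, then it vanishes at those of corank $1$.}
Suppose not. Take pairwise orthogonal rank-$1$ projections $E_1,E_2,E_3$. The idempotents $q_i=\phi(I-E_i)$ are nonzero. For $i\neq j$ let $W$ be a symmetry interchanging the ranges of $E_i,E_j$ and fixing the vectors orthogonal to both. Then
\[
q_iq_j=\phi(W)q_j\phi(W)q_j=\phi(W)\phi(I-E_i-E_j)=0.
\]

Consider any $A$ for which $\phi(A)$ is an idempotent different from $0$ and $1$. It is Fredholm by Step 1, and it is not invertible. By \eqref{E:square}, the kernels and cokernels of $A$ and $A^2$ have dimension at most $1$. So the index of $A$ is zero, and its kernel and cokernel are one dimensional.

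Now choose $A$ with $\phi(A)=q_1+q_2$, and put $A_i=A(I-E_i)A$ for $i=1,2$. Then $\phi(A_i)=q_i$, and the preceding paragraph applies to $A,A_1,A_2$. The kernel of $A_i$ contains that of $A$, and its range is contained in that of $A$. So the three operators have the same kernel and the same closed range. It follows that $A_1\in A_2B(H)A_2$. Hence $q_1\in q_2\Sc q_2$, which is impossible because $q_1q_2=0\neq q_1^2$.

\emph{Step 3.} If $Q$ is a projection of finite corank and of rank at least $3$, then Step 2 applies to the restriction of $\phi$ which maps $QB(H)Q$ onto $\phi(Q)\Sc\phi(Q)$. By descending induction on the corank we conclude: if $\phi$ vanishes at some nonzero projection of finite corank, then it vanishes at every projection different from $I$. In that event, Step 1 and \eqref{E:square} give $\phi(A)^2=0$ for all noninvertible $A$, and so $\Sc$ has only trivial idempotents.

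This settles the finite dimensional case. The last assertion of the lemma follows from \eqref{E:equiv}, since every singular matrix is $G_1QG_2$ with a projection $Q\neq I$ and $\det G_1=\det G_2=1$.

Let $\dim H=\infty$, and suppose that $q=\phi(A_1)$ and $1-q=\phi(A_2)$ are nonzero idempotents. Both $A_i$ are Fredholm. The projection $Q$ onto the intersection of the ranges of $A_1,A_1^*,A_2,A_2^*$ has finite corank and belongs to $A_iB(H)A_i$ for $i=1,2$. Thus $\phi(Q)\in q\Sc q\cap(1-q)\Sc(1-q)=\{0\}$. By what we have just proved, this is a contradiction.
\end{proof}

We shall use Bre\v sar's theorem \cite[Theorem 3.3]{Bresar}: an additive triple map onto a prime ring of characteristic different from $2$ is, up to sign, a homomorphism or an antihomomorphism.

\begin{proof}[Proof of Theorem \ref{T:standard}]
Let $P\in F(X)$ be an idempotent with $\rank P\leq\dim\ker P$. There are $u,v\in F(X)$ satisfying \eqref{E:euv} with $e=uv=P$. By Lemma~\ref{L:key}, $\phi$ is additive on $P\A P$.

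Suppose that $\phi(P)\neq0$ for some rank-$1$ idempotent $P$. Let $Q$ be any rank-$1$ idempotent and let $\lam\neq0$. Since $\A$ is prime, Lemma~\ref{L:prime} gives $T\in\A$ with $PTQTP\neq0$. After scaling $T$ we have $PT(\lam Q)TP=P$, whence $\phi(\lam Q)\neq0$. So $\phi$ is additive and injective on $Q\A Q=\C Q$. An operator $A$ is determined by the operators $QAQ$, and $\phi(QAQ)=\phi(Q)\phi(A)\phi(Q)$. Therefore $\phi$ is injective. If $\phi(C)=\phi(A)+\phi(B)$, then
\[
\phi(QCQ)=\phi(QAQ)+\phi(QBQ)=\phi(Q(A+B)Q)
\]
for all such $Q$, so $C=A+B$. This is (i).

Suppose now that $\phi$ vanishes at every rank-$1$ idempotent $Q$. Then it vanishes at the multiples $\lam^2Q=(\lam Q)Q(\lam Q)$, and these generate $F(X)$ additively. Every finite subset of $F(X)$ lies in $P\A P$ for some idempotent $P\in F(X)$. Hence, if $\dim X=\infty$, then $\phi$ is additive on $F(X)$ and (ii) holds.

If $\dim X<\infty$, then $\phi$ vanishes at the singular matrices by Lemma~\ref{L:degenerate}. So $\Sc$ is a division ring and $\phi(I)=\pm1$; we may assume $\phi(I)=1$. Let $T=I+\lam E_{ij}$, $i\neq j$, and $W=I-2E_{ii}$. From $W^2=(WT)^2=I$ and $TWT=W$ we see that $\phi(W),\phi(WT),\phi(T)\in\{-1,1\}$. The word $W,WT,T$ gives the pair $(T^2,I)$, so $\phi(T^2A)=\phi(A)$ by \eqref{E:word}. The matrices $T^2$ generate the special linear group. Hence $\phi=h\circ\det$, where $h$ is a unital triple map of $\C$ onto $\Sc$ and $h(0)=0$.

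For $\lam,\mu\neq0$ let $z=h(\lam)h(\mu)h(\lam^{-1}\mu^{-1})$, and let $z'$ be the reversed product. By \eqref{E:word}, $zsz'=s$ for all $s\in\Sc$, so $z$ is central. Interchanging $\lam$ and $\mu$, we see that any two elements of $\Sc$ commute up to a central factor. If $s\neq0$, $st=\zeta ts$ and $s(t+1)=\zeta'(t+1)s$ with $\zeta,\zeta'$ central, then $(\zeta-\zeta')t=\zeta'-1$. So $t$ is central or $\zeta=\zeta'=1$. Thus $\Sc$ is a field. Finally $h(\lam^2\mu)=h(\lam)^2h(\mu)=h(\lam^2)h(\mu)$, and we have (iii).

The three cases are clearly exclusive. Let (i) hold and let $\Sc$ be a standard operator algebra on $Y$. For $\dim X\geq3$, $\phi$ is canonical by Moln\'ar's theorem \cite{Molnar}. For $\dim X=2$ (see also \cite{Lu}), Bre\v sar's theorem shows that $\pm\phi$ is a ring isomorphism or antiisomorphism. Then $\Sc$ is simple and unital, so $\Sc=F(Y)$ and $\dim Y=2$. The Skolem--Noether theorem gives the canonical form.
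\end{proof}

\begin{proof}[Proof of Theorem \ref{T:hilbert}]
Since $\B$ has nontrivial idempotents, Lemma~\ref{L:degenerate} provides a projection $P$ of infinite corank with $\phi(P)\neq0$. Enlarging $P$, we may assume that its rank is infinite too. Then $P=W(I-P)W$ for a symmetry $W$, so $\phi(I-P)\neq0$. By Theorem~\ref{T:ring}, $\phi$ is additive. After a change of sign, it is a ring homomorphism or antihomomorphism.

By Theorem~\ref{T:standard} it suffices to rule out that $\phi$ vanishes on $F(H)$. Suppose it does, and choose $A$ such that $\phi(A)$ is a rank-$1$ idempotent. If $A$ is compact, then $B(I-A)=I-F$ for some $B\in B(H)$ and $F\in F(H)$. So $A=B(A-A^2)+FA$, which gives $\phi(A)=0$. If $A$ is not compact, then $BAC=I$ for some $B,C\in B(H)$. So $\phi(I)$, and with it every element of $\B$, has rank at most $1$. Both conclusions are false.
\end{proof}

Theorem~\ref{T:factor} rests on a statement about arbitrary matrix rings. Its proof borrows the method of lifting elementary matrices by commutators from the theory of Steinberg groups \cite[\S5]{Milnor}.

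\begin{lemma}\label{L:corner}
Let $R$ be a unital ring and let $\psi$ be a unital triple map of $M_3(R)$ into a monoid $\Sigma$. There are a multiplicative map $\pi:R\to\Sigma$ and an antimultiplicative map $\rho:R\to\Sigma$, with commuting ranges, such that
\[
\psi(aE_{11})=\pi(a)\rho(a)\qquad(a\in R).
\]
\end{lemma}

\begin{proof}
Let $U$ be the monoid with generators $[x]$, $x\in M_3(R)$, and relations $[1]=1$, $[xyx]=[x][y][x]$. It is enough to treat $\Sigma=U$, $\psi(x)=[x]$. Reversal of words is an antiautomorphism $w\mapsto w^\circ$ of $U$, and $[x]\mapsto x$ extends to a multiplicative map $\ell:U\to M_3(R)$. Formula \eqref{E:word} becomes
\begin{equation}\label{E:U}
w[x]w^\circ=[\ell(w)\,x\,\ell(w^\circ)].
\end{equation}

Let $\mathcal E$ be the group generated by the matrices $1+aE_{ij}$, $i\neq j$. It is perfect. Let $G$ be the group of invertible $g\in U$ with $\ell(g)\in\mathcal E$ and $\ell(g^\circ)=1$. The elements $[a][b][(ba)^{-1}]$ with $a,b\in\mathcal E$ show that $\ell(G)=\mathcal E$. Let $Z$ be the kernel of $\ell|_G$. For $z\in Z$, \eqref{E:U} gives $zz^\circ=1$ and $z[x]z^{-1}=[x]$, so $Z$ is central in $U$. For $g,h\in G$ the commutator of $g$ and $h^\circ$ lies in $Z$. As a function of $g$ it induces a homomorphism of the perfect group $\mathcal E$ into the abelian group $Z$. Hence
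\begin{equation}\label{E:commute}
gh^\circ=h^\circ g\qquad(g,h\in G).
\end{equation}

Next, \emph{if $g\in G$ and $\ell(g)$ commutes with an idempotent matrix $P$, then $g$ commutes with $[P]$}. Indeed, $[P]$ is idempotent and acts as a unit on $[\ell(g)P]$. By \eqref{E:U} we have $g[P]=[\ell(g)P](g^\circ)^{-1}$ and $[P]g=(g^\circ)^{-1}[\ell(g)P]$, so both equal $[P]g[P]$.

Put $e_j=[E_{jj}]$, $f_j=[1-E_{jj}]$ and $e=e_1$. Then $f_je_l=e_lf_j=e_l$ for $l\neq j$. If $s$ is the permutation matrix of the transposition $(2\,3)$, then $[s]^2=1$ and $[s]e[s]=e$. Hence $[s]e=e[s]e=e$, and $f_3f_2=[s]f_2[s]f_2=[s]e$. Together with reversal, this gives
\begin{equation}\label{E:ff}
f_3f_2=f_2f_3=e.
\end{equation}

For $\{i,j,k\}=\{1,2,3\}$ and $a\in R$ choose $g,h\in G$ with $\ell(g)=1+aE_{ik}$ and $\ell(h)=1+E_{kj}$. The element $x_{ij}(a)=ghg^{-1}h^{-1}$ does not depend on these choices, and $\ell(x_{ij}(a))=1+aE_{ij}$. By \eqref{E:U} we have $h^{-1}f_j=f_jh^\circ$. As $g$ commutes with $f_j$ and with $h^\circ$, it commutes with $h^{-1}f_j$, and so $x_{ij}(a)f_j=f_j$. Likewise $h$ commutes with $f_i$ and with $f_ig=(g^\circ)^{-1}f_i$, and so $f_ix_{ij}(a)=f_i$. Consequently
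\begin{equation}\label{E:absorb}
x_{ij}(a)e_l=e_l\quad(l\neq j),\qquad e_lx_{ij}(a)=e_l\quad(l\neq i).
\end{equation}

Consider the Steinberg relations
\begin{align*}
x_{ij}(a)x_{ij}(b)&=x_{ij}(a+b),\\
x_{ij}(a)x_{kl}(b)&=x_{kl}(b)x_{ij}(a)&&(j\neq k,\ i\neq l),\\
x_{ij}(a)x_{jk}(b)&=x_{ik}(ab)x_{jk}(b)x_{ij}(a)&&(i\neq k).
\end{align*}
Each of them holds in $G$ up to a factor $z\in Z$, and in each of them the second index takes at most two values. By \eqref{E:absorb}, $ze_l=e_l$ for some $l$. Since $z$ is central and $e\in Ue_lU$, we get $ze=e$. Thus \emph{the Steinberg relations may be used in any product which has $e$ as a factor}. In particular, by \eqref{E:absorb},
\begin{equation}\label{E:drop}
e\,x_{13}(1)x_{21}(b)=e\,x_{13}(1),\qquad x_{13}(1)x_{21}(b)\,e=x_{21}(b)\,e.
\end{equation}

For a row $\mathbf a=(a_2,a_3)$ and a column $\mathbf b=(b_2,b_3)^t$ put
\[
\la\mathbf a,\mathbf b\ra=e\,x_{12}(a_2)x_{13}(a_3)\cdot x_{21}(b_2)x_{31}(b_3)\,e.
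\]
Let $x$ be of the form $x_{23}(c)$ or $x_{32}(c)$, with $\ell(x)=1\oplus T$. Insert $x$ at the dot and move it to the left end or to the right end, where $e$ absorbs it. The resulting product is therefore equal to both sides of
\begin{equation}\label{E:balance}
\la\mathbf aT,\mathbf b\ra=\la\mathbf a,T\mathbf b\ra.
\end{equation}
Define
\[
\pi(1+b)=e\,x_{13}(1)x_{31}(b)\,e,\qquad\rho(b)=\pi(b)^\circ\qquad(b\in R).
\]
By \eqref{E:balance} and the first part of \eqref{E:drop},
\begin{equation}\label{E:value}
\la(a,1),(b_2,b_3)^t\ra=\la(0,1),(b_2,ab_2+b_3)^t\ra=\pi(1+ab_2+b_3).
\end{equation}

Now let $g=x_{12}(a)x_{21}(1)$ and $h=x_{13}(1)x_{31}(b)$. Then $\pi(1+b)=ehe$. Also $\pi(1+a)=ege$, by \eqref{E:value} with $(b_2,b_3)=(1,0)$ and the second part of \eqref{E:drop}. Since $g$ commutes with $f_3$ and $h$ with $f_2$, \eqref{E:ff} gives
\[
\pi(1+a)\pi(1+b)=egf_3f_2he=eghe.
\]
In this product we replace $x_{21}(1)x_{13}(1)$ by $x_{13}(1)x_{23}(1)x_{21}(1)$ and move $x_{23}(1)$ to the right. We obtain
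\[
eghe=\la(a,1),(1+b,b)^t\ra=\pi((1+a)(1+b)).
\]
So $\pi$ is multiplicative and $\rho$ is antimultiplicative. As $h^\circ$ also commutes with $f_2$, \eqref{E:commute} and \eqref{E:ff} give
\[
\pi(1+a)\rho(1+b)=egh^\circ e=eh^\circ ge=\rho(1+b)\pi(1+a).
\]
Finally, $\ell(\pi(a))=aE_{11}$ and $\ell(\rho(a))=E_{11}$. Hence $\pi(a)\rho(a)=[aE_{11}]$ by \eqref{E:U} with $x=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:factor}]
The elements $\widehat F$, $F\in F(X)$, generate $\Gamma_0$. Indeed, let $A,B\in P\A P$, where $P$ is a finite rank idempotent. Lemma~\ref{L:pairs} with $e=r=P$ shows that $(A,P)$ and $(B,P)$ are admissible in $F(X)$. Hence so is $(A,B)$, and appending the letter $P$ changes the parity of the word without changing the pair.

The ring $R=P\A P$ is the upper left corner of a subring of $F(X)$ isomorphic to $M_3(R)$. Let $c_0$ be the value of $\phi$ at the unit of this subring, and apply Lemma~\ref{L:corner} to $c_0\phi$. With the maps $\pi_0,\rho_0$ so obtained,
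\[
\phi(F_1)\cdots\phi(F_k)=c_0^k\,\pi_0(F_1\cdots F_k)\,\rho_0(F_k\cdots F_1)\qquad(F_1,\dots,F_k\in R).
\]
Here $c_0^k$ depends only on the parity of $k$. The letters of any two words in $F(X)$ lie in a common ring $R$ of this kind. Therefore $\phi(F_1)\cdots\phi(F_k)$ depends only on $\widehat F_1\cdots\widehat F_k$. This proves the existence and uniqueness of $\Phi$.

In \eqref{E:module} we may assume that $T$ has infinite rank. Let $\gamma=(A,B,\sigma)$ with $A,B\in P\A P$, where $P=\sum_{i=1}^mx_i\ot f_i$ and $f_i(x_j)=\delta_{ij}$. The bilinear form $(g,y)\mapsto g(Ty)$ still has infinite rank when restricted to the subspaces of finite codimension
\[
\{g\in X':g\circ P=g\circ TP=0\},\qquad\{y\in X:Py=PTy=0\}.
\]
So these contain $g_1,\dots,g_m$ and $y_1,\dots,y_m$ with $g_i(Ty_j)=\delta_{ij}$. The finite rank operator $C=\sum_i(x_i\ot g_i+y_i\ot f_i)$ satisfies $CTCP=PCTC=P$. With $\gamma'=(A,B,-\sigma)$ we therefore have $\gamma=\widehat{CTC}\,\gamma'=\gamma'\,\widehat{CTC}$. It follows that
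\[
\phi(T)\Phi(\gamma)=\phi(T)\phi(C)\phi(T)\phi(C)\Phi(\gamma')
=\Phi(\widehat{TCT}\,\widehat C\gamma')=\Phi(\widehat T\gamma).
\]
The other identity in \eqref{E:module} is symmetric.

Let $\Sigma=B(Y)$. The space $Y_0$ consists of the finite sums $\sum_i\Phi(\gamma_i)y_i$. For $\theta\in\Gamma$ put
\[
\Psi(\theta)\sum_i\Phi(\gamma_i)y_i=\sum_i\Phi(\theta\gamma_i)y_i.
\]
This is well defined: there is $\varepsilon=(P,P,1)\in\Gamma_0$ with $\varepsilon\gamma_i=\gamma_i$ for all $i$, so the right hand side equals $\Phi(\theta\varepsilon)\sum_i\Phi(\gamma_i)y_i$ and vanishes when the sum does. Clearly $\Psi$ is a unital homomorphism, and $\Psi(\widehat T)=\phi(T)|_{Y_0}$ by \eqref{E:module}. It remains to set $\pi(T)=\Psi(T,I,1)$, $\rho(T)=\Psi(I,T,1)$ and $c=\Psi(I,I,-1)$.
\end{proof}

\begin{remark}
The following examples show that the restrictions in the theorems are needed.

Case (ii) of Theorem~\ref{T:standard} contains nonadditive maps onto any standard operator algebra $\B\subset B(Y)$. On $X=\ell^2(Y\oplus\C)$ let $\A$ consist of the operators $\bigoplus_{k=1}^\infty(B\oplus\lam)+F$, where $B\in\B$, $\lam\in\C$ and $F\in F(X)$. Sending such an operator to $\lam B$ defines a multiplicative surjection which is not additive.

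Neither of the conditions $\phi(e)\neq0$, $\phi(z)\neq0$ can be dropped from Theorem~\ref{T:ring}. Consider the nonadditive map $(B,\lam)\mapsto\lam B$ of $M_2(\C)\times\C$ onto $M_2(\C)$. It sends $(E_{11},1)$ to a nontrivial idempotent and annihilates the complementary idempotent $(E_{22},0)$.

Finally, on $B(H)$ with $\dim H=\infty$ put $\phi(A)=1$ if $A$ is invertible and $\phi(A)=0$ otherwise. This is a triple map into $\C$, with $Y_0=\{0\}$. For a nonunitary isometry $V$ we have $\phi(V^*V)\phi(I)\neq\phi(V^*)\phi(V)$, so $\phi$ is not of the form $c\pi\rho$. Hence the last formula of Theorem~\ref{T:factor} does not in general extend from $Y_0$ to $Y$.
\end{remark}

We end with two questions that are not settled here. In finite dimensions, Lemma~\ref{L:corner} describes a nonsurjective triple map on $M_n(\C)$ only on corners of size at most $n/3$, and a description on the whole algebra would be of interest. We also do not know whether the corollary holds for every prime ring which is not a domain.

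\end{document}
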